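\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[top=72pt,bottom=96pt,left=72pt,right=72pt]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\K}{\mathscr{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{i}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
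\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\T}{\mathbf{T}}

\title{The Classification of Naturally Reductive Spaces\\
with Linear Jacobi Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Riemannian manifold has a linear Jacobi relation if its Jacobi operator
solves one and the same differential equation with constant coefficients along
all unit speed geodesics. We determine all naturally reductive spaces with this
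property. Apart from symmetric spaces, they form three series and four isolated
examples, and the minimal relation has order two or four. One of the series,
the nearly K\"ahler spaces $\CP^{2n+1}$, is new for $n\geq2$. We also find a
linear Jacobi relation on a $15$--sphere which is not naturally reductive.

\medskip\noindent
\textit{MSC 2020:} 53C30; 53C25; 14M17.\\
\textit{Keywords:} Naturally reductive spaces, Jacobi relations, Hopf
fibrations, nearly K\"ahler manifolds, vector cross products, Cartan spaces.
\end{abstract}

\section{Introduction}
A Riemannian manifold is locally symmetric precisely if the Jacobi operator is
parallel along every geodesic. Asking for the vanishing of a higher derivative
$\nabla^kR$ gives no further complete examples \cite{NO}. One obtains a larger
class by letting the Jacobi operator oscillate with finitely many frequencies
which do not depend on the geodesic. This behaviour was first noticed on
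individual homogeneous spaces, see for instance \cite{Ar,Gon,NT}.

Jentsch and Weingart \cite{JW} called the resulting equations linear Jacobi
relations. Their main theorem establishes such relations on the Hopf circle
bundles over complex space forms, on Heisenberg groups, and on certain normal
homogeneous spaces of dimensions six and seven. They also classified the
naturally reductive spaces whose torsion is a generalized vector cross product,
and proposed this as a first step towards classifying those with a linear Jacobi
relation. Recently Jentsch \cite[Section~1]{J1} added one metric on each sphere
$\Sph^{4n+3}$. He conjectured that there are no further examples, supported by
his calculations for generalized Heisenberg groups \cite{J2}.

We show that there are further examples, and we carry out the classification
for naturally reductive spaces. No assumption is made on the dimension, on
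compactness or on the transitive group.

\section{Linear Jacobi Relations}
For a Riemannian manifold $(M,g)$ and $X\in T_pM$ put
$\K_k(X)U:=(\nabla^k_{X,\ldots,X}R)(U,X)X$.

\begin{definition}[\cite{JW}]
A linear Jacobi relation of order $d$ is an identity
\[
 \K_{d+1}(X)+a_2\,|X|^2\,\K_{d-1}(X)+a_4\,|X|^4\,\K_{d-3}(X)+\cdots=0
 \qquad(X\in TM)
\]
with real constants $a_2,a_4,\ldots$
\end{definition}

Such a relation passes to coverings and to totally geodesic submanifolds.
Symmetric spaces satisfy $\K_1=0$.

By a \emph{Berger space} we mean the universal cover of a Hopf circle bundle
over a complex projective or hyperbolic space, with fibers of any length, or a
Heisenberg group with a multiple of its metric of type H. We write $g_t$ for
the metric obtained from the standard one by multiplying it by $t$ along the
fibers of one of the fibrations
\[
 \Sph^{4n+3}\to\HH\mathrm P^n,\qquad \Sph^{15}\to\Sph^8,\qquad
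 \CP^{2n+1}\to\HH\mathrm P^n .
\]
The standard metrics have curvature $1$ and holomorphic curvature $4$,
respectively. The following facts can be found in \cite{Zil,BN}. All $g_t$ on
$\Sph^{4n+3}$ are naturally reductive. On $\CP^{2n+1}$ the metric $g_{1/2}$ is
the normal metric of $\Sp(n+1)/\Sp(n)\U(1)$, which is nearly K\"ahler. On
$\Sph^{15}=\Spin(9)/\Spin(7)$ the normal metric is $g_{1/4}$, and no other
$g_t$ with $t\neq1$ is naturally reductive.

\begin{theorem}\label{th:EX}
For every $n\geq1$ the minimal linear Jacobi relation of
$(\CP^{2n+1},g_{1/2})$ is
\begin{equation}\label{eq:4}
 \K_5+\tfrac52\,|\cdot|^2\,\K_3+|\cdot|^4\,\K_1=0 .
\end{equation}
The minimal linear Jacobi relation of the octonionic sphere
$(\Sph^{15},g_{1/5})$ is
\begin{equation}\label{eq:2}
 \K_3+\tfrac45\,|\cdot|^2\,\K_1=0 .
\end{equation}
\end{theorem}

The space $\CP^3$ is treated in \cite{JW}, and \eqref{eq:2} is stated for
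$(\Sph^{4n+3},g_{1/5})$ in \cite{J1}. The remaining spaces in Theorem
\ref{th:EX} are counterexamples to the conjecture mentioned above.

\begin{theorem}[Main Theorem]\label{th:MAIN}
A simply connected naturally reductive space which is not symmetric has a linear
Jacobi relation if and only if it is homothetic to one of the following:
\begin{enumerate}[(1)]
\item a Berger space other than a round sphere;
\item $(\Sph^{4n+3},g_{1/5})$ with $n\geq1$;
\item $V_1=\SO(5)/\SO(3)$ (Berger's isotropy irreducible space) or Wilking's
 space $V_3=\SU(3)\times\SO(3)/\U(2)$, with the standard normal metric;
\item $(\CP^{2n+1},g_{1/2})$ with $n\geq1$;
\item $\SU(3)/\T^2$ or $\Sph^3\times\Sph^3$, with the homogeneous nearly
 K\"ahler metric.
\end{enumerate}
The minimal relation has order two in cases (1)--(3) and order four in cases
(4), (5).
\end{theorem}

\subsection{Outline of the proof and results used}
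A linear Jacobi relation says that the curvature couples two eigenspaces of the
torsion operator $\tau_X$ only if their eigenvalues differ by a constant
multiple of $|X|$ (Section \ref{se:FR}). Perturbation theory for these
eigenvalues shows that a space with a parallel vector field is a Berger space
(Section \ref{se:PV}), and that all other examples are normal homogeneous
(Sections \ref{se:FB} and \ref{se:NOR}).

The central step is Section \ref{se:RK}. On a normal homogeneous space each
eigenvalue of $\tau_X$ turns out to be a linear combination of $|X|$ and of the
roots evaluated at $X$. The multiples of $|X|$ define a rational function of
$X$. If the rank of $G/H$ is at least three, this function has no poles, and
this forces $\tau$ to be a generalized vector cross product. In rank two poles
do occur, and we inspect a short list.

Recall that a $3$--form $\tau\neq0$ is a \emph{generalized vector cross
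product} if the spectrum of $\tau_X$ is the same for all unit vectors $X$. We
use two results on such forms.
\begin{enumerate}[({V}1)]
\item They exist only in dimensions $3$, $6$, $7$, and $\dim\ker\tau_X\leq2$
 for $X\neq0$ \cite[Theorem~2.6]{BMS}.
\item A simply connected naturally reductive space of dimension $6$ or $7$
 with such a torsion form is homothetic to a round sphere,
 $(\CP^3,g_{1/2})$, $(\Sph^7,g_{1/5})$ or a space in (3) or (5)
 \cite[Theorem~5.4]{JW}.
\end{enumerate}
We also use a theorem of Knop on moment maps and Losev's computation of Cartan
spaces. Both are stated in Section \ref{se:RK}.

\section{Frequencies and the Proof of Theorem \ref{th:EX}}\label{se:FR}
Let $M$ be simply connected and naturally reductive with transvection algebra
$\fg=\fh\oplus\fm$. The algebra $\fh$ acts faithfully on $\fm=T_pM$ by skew
endomorphisms. By Kostant \cite{Ko}, the metric of $\fm$ extends to a
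non--degenerate invariant form $Q$ on $\fg$ with $\fh\perp\fm$. The canonical
connection has torsion $\tau_XY=\tau(X,Y)=-[X,Y]_\fm$ and curvature
$\bar R(X,Y)=-\ad[X,Y]_\fh$. The Jacobi identity gives the Bianchi identity
\begin{equation}\label{eq:BI}
 \sum_{\rm cyclic}\bar R(X,Y)Z=\sum_{\rm cyclic}\tau(\tau(X,Y),Z).
\end{equation}
Throughout we write
\[
 r:=|X|,\qquad A=A(X):=-i\,\tau_X,\qquad B=B(X):=\bar R(\,\cdot\,,X)X .
\]
For real $X$ both operators are Hermitian on $\fm^\C$. Scalar products are
extended bilinearly, while $|\cdot|$ applied to a complex vector is the
Hermitian norm. By \cite[Lemma~3.1, Remark~8.3]{JW},
\begin{equation}\label{eq:REC}
 \K_k=\left(-\tfrac i2\ad A\right)^k\left(B+\tfrac14A^2\right).
\end{equation}
Let $P_\mu$ be the eigenprojections of $A$. We call $c\in\R$ a
\emph{frequency} if $P_\mu BP_{\mu'}\neq0$ and $\mu-\mu'=c$ for some unit
vector $X$. By \eqref{eq:REC}, a linear Jacobi relation exists if and only if
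the set $C$ of frequencies is finite. In that case
\begin{equation}\label{eq:LJR}
 \prod_{c\in C}(\ad A-cr)\,B=0 .
\end{equation}
Moreover $M$ is symmetric if and only if $\K_1=0$, that is, $C\subset\{0\}$.

\begin{lemma}\label{le:FR}
Suppose that $M$ has a linear Jacobi relation.
\begin{enumerate}[(a)]
\item Each frequency is a difference of two eigenvalues of $A(X)$ for
 \emph{every} unit vector $X$.
\item If $M$ is not symmetric, then $[\tau_X,\tau_Y]\neq0$ for all linearly
 independent $X,Y\in\fm$.
\end{enumerate}
\end{lemma}

\begin{proof}
The component of $B$ in the $c$--eigenspace of $\ad A$ is
$\prod_{c'\neq c}\frac{\ad A-c'}{c-c'}B$. It is analytic on the unit sphere and
not identically zero. So (a) holds on a dense set, and by continuity everywhere.
If $\tau_X$ and $\tau_Y$ commute, the eigenvalues of $A$ are linear functions on
the plane spanned by $X,Y$. Finitely many linear functions take a value $c\neq0$
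at only finitely many points of the unit circle, which contradicts (a).
\end{proof}

We will often let $X$ vary in a subspace of $\fm$ and consider a fixed subspace
$\cC\subset\fm^\C$ invariant under these $A(X)$. Near a generic $X$ the distinct
eigenvalues of $A|_\cC$ are analytic functions. Call two of them equivalent if
their difference is a constant multiple of $r$. The sum of the eigenspaces in
one class is a \emph{block}. Let $B_\cC$ denote $B|_\cC$ followed by the
orthogonal projection to $\cC$. As in \cite[Proposition~8.2]{JW}, the
finiteness of $C$ implies:
\begin{equation}\label{eq:BL}
 \text{if $M$ has a linear Jacobi relation, then $B_\cC$ preserves every
 block.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:EX}]
The spaces $(\CP^3,g_{1/2})$ and $(\Sph^7,g_{1/5})$ have scalar curvatures $60$
and $378/5$. By \cite[Theorem~2.8]{JW} their minimal relations are \eqref{eq:4}
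and \eqref{eq:2}.

For $\CP^{2n+1}$ we have $\fm=\R^2\oplus\HH^n$. After applying $\Sp(n)$, a given
$X$ lies in $\R^2\oplus\HH$. This is the fixed space of $\Sp(n-1)$, and it is
tangent to a totally geodesic $(\CP^3,g_{1/2})$. Its complement $\HH^{n-1}$ is an
irreducible real $\Sp(n-1)$--module. Hence $A$ and $B$ preserve both summands,
and the symmetric operator $B$ is scalar on $\HH^{n-1}$. By \eqref{eq:REC},
$\K_k(X)$ vanishes on $\HH^{n-1}$ for $k\geq1$. So \eqref{eq:4} holds. The same
argument proves \eqref{eq:2} for $(\Sph^{4n+3},g_{1/5})$.

Now consider $\Sph^{15}\subset\OO^2$. Under $\Spin(9)$ every tangent vector is
equivalent to a vector $X=(vi,h)\in\mathrm{Im}\,\OO\oplus\OO$ at the point
$(1,0)$, with $v,h\in\R$. Each quaternion subalgebra $\HH\subset\OO$ is the
fixed set of an involution in $\G_2$, which acts isometrically for all $g_t$.
Thus $\Sph^{15}\cap\HH^2$ is a totally geodesic $(\Sph^7,g_t)$. If $i\in\HH$,
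its tangent space contains $X$, so for $t=1/5$ the left hand side of
\eqref{eq:2} at $X$ vanishes on it. These tangent spaces span
$\mathrm{Im}\,\OO\oplus\OO$, and \eqref{eq:2} follows.

In all cases minimality is inherited from the totally geodesic $\CP^3$ or
$\Sph^7$.
\end{proof}

\section{Fiber Bundles with Three--Dimensional Fibers}\label{se:FB}
Consider an orthogonal sum $\cV\oplus\cH\subset\fm$ which is closed under
$\tau$. Suppose that $\cV$ has an orthonormal basis $\xi_1,\xi_2,\xi_3$ such
that, cyclically in the indices,
\begin{equation}\label{eq:Q}
 \tau(\xi_1,\xi_2)=(2+e)\,\xi_3,\qquad [\phi_1,\phi_2]=2\phi_3,
 \qquad\text{where }\phi_j:=\tau_{\xi_j}|_\cH .
\end{equation}
We call $\cH$ \emph{quaternionic} if $\phi_j^2=-1$ and $\tau$ vanishes on
$\Lambda^3\cH$. In this case, for $X=v\xi_1+hH$ with a unit vector $H\in\cH$,
the eigenvalues of $A$ are
\begin{equation}\label{eq:SPEC}
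 \begin{array}{ll}
 0,\ \pm r&\text{on }\spn(\xi_1,H,\phi_1H),\\[2pt]
 \pm\frac{e+3}2\,v\pm\sqrt{\frac{(e+1)^2}4v^2+h^2}\quad
 &\text{on }\spn(\xi_2,\xi_3,\phi_2H,\phi_3H),\\[2pt]
 \pm v&\text{on the rest of }\cV\oplus\cH .
 \end{array}
\end{equation}
If $\bar R(\cV,\cH)=0$, then \eqref{eq:BI} gives
\begin{equation}\label{eq:BV}
 \bar R(V,V')=\tau_{\tau(V,V')}-[\tau_V,\tau_{V'}]\quad\text{on }\cH
 \qquad(V,V'\in\cV).
\end{equation}

\begin{definition}
Let $\fk\cong\su(2)$ be an ideal of $\fh$ with a basis $k_j$ satisfying
$[k_1,k_2]=2k_3$ cyclically. A \emph{principal pair} consists of orthogonal
non--zero $\fh$--submodules $\cV,\cH\subset\fm$ with the following properties.
Both $\cV$ and $\cV\oplus\cH$ are closed under $\tau$. There is an isomorphism
of $\fh$--modules $\fk\to\cV$, $k_j\mapsto\xi_j$, with $\tau_{\xi_j}=k_j$ on
$\cH$. No non--zero vector of $\cH$ is killed by $\fk$.
\end{definition}

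Given a principal pair, scale the metric so that the $\xi_j$ are orthonormal,
and define $e\neq0$ by $Q(k_j,k_j)=-2/e$. The invariance of $Q$ gives
$\bar R(\cV,\cH)=0$ and $\bar R(\xi_1,\xi_2)=ek_3$. Then \eqref{eq:Q} follows
from \eqref{eq:BV}, and the fibers tangent to $\cV$ have curvature $(2-e)^2/4$.
The basic example is $(\Sph^{4n+3},4t\,g_t)$ with $t\neq1/2$, presented as
$\Sp(n+1)\Sp(1)/\Sp(n)\Sp(1)$. Here $\cH$ is quaternionic and
\begin{equation}\label{eq:ET}
 e=2-1/t .
\end{equation}

In this section a \emph{weight} is an eigenvalue of $-ik_1$. Put
$\xi_+:=\xi_2-i\xi_3$ and $\phi_+:=\phi_2-i\phi_3$. The operator $\phi_+$ raises
weights by two. For a vector $Z$ of weight $n$ in an irreducible $\fk$--module
of highest weight $m$,
\begin{equation}\label{eq:SL}
 |\phi_+Z|^2=(m-n)(m+n+2)\,|Z|^2 .
\end{equation}
For $X=v\xi_1+H$ with $H\in\cH$ one computes
$A\xi_+=(2+e)v\,\xi_++i\phi_+H$ and $B\xi_+=-ev\,(2v\,\xi_++i\phi_+H)$. Hence
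\begin{equation}\label{eq:KER}
 N\xi_+=0,\qquad\text{where } N:=B+ev\,(A-ev).
\end{equation}
At $X=\xi_1$ the operator $N$ is $e(j-e)$ on the weight $j$ subspace of
$\cH^\C$. It is $-e^2$ on $\xi_1$ and $-2e(2+e)$ on $\bar\xi_+$.

\begin{lemma}\label{le:CYC}
Suppose that $M$ has a linear Jacobi relation. Let $\cH'\subset\cH$ be a
subspace, and let $\cC\ni\xi_+$ be invariant under $A(X)$ for all
$X\in\R\xi_1\oplus\cH'$. Assume that $N_\cC$ has one--dimensional kernel for one
such $X$. Then there is a linear form $\ell$ such that all eigenvalues of $A$ on
the cyclic subspace generated by $\xi_+$ are of the form $\ell(X)+br$ with
constants $b$.

If moreover $\cH'=\R H$ with $|H|=1$ and $\cC=\spn(\xi_+,\phi_+H)$, where
$\phi_+H\neq0$ has weight $j$, then
\begin{equation}\label{eq:22}
 (2+e-j)^2=2\,|\phi_+H|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For generic $X$ the kernel of $N_\cC$ is $\C\xi_+$. Since $N_\cC$ preserves the
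blocks, $\xi_+$ lies in one block. So the eigenvalues in question differ by
multiples of $r$. They are the roots of the minimal polynomial of $\xi_+$ over
the field of rational functions of $X$. This polynomial divides the
characteristic polynomial of $A$, so by Gauss's lemma its coefficients are
homogeneous polynomials. Thus the sum of its roots is linear, which proves the
first claim.

In the second situation, the squared difference of the two eigenvalues at
$v\xi_1+hH$ is $((2+e-j)v-sh)^2+2|\phi_+H|^2h^2$ for some constant $s$. This is
a multiple of $v^2+h^2$ only if \eqref{eq:22} holds.
\end{proof}

\begin{proposition}\label{p:PP}
Let $M$ have a linear Jacobi relation and a principal pair.
\begin{enumerate}[(a)]
\item If $\cH$ is quaternionic, then $e=-3$ or $e=1$. For $e=1$ the sectional
 curvature is a positive constant on $\cV\oplus\cH$.
\item Let $e>0$. Assume that $e\leq2$, or that $\dim\cH=3$, or that $\tau$
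 vanishes on $\Lambda^3\cH$. Then $\cH$ is quaternionic.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $e\neq1$, Lemma \ref{le:CYC} applies to $\cC=\spn(\xi_+,\phi_+H)$ with
$j=1$. It gives $(e+1)^2=4$, so $e=-3$.

Let $e=1$. By \eqref{eq:ET} the round sphere has a naturally reductive structure
with the same torsion. Let $W$ be the difference of the two tensors $\bar R$. It
satisfies the torsion--free Bianchi identity and vanishes if one argument lies
in $\cV$. Its values preserve $\tau$ and kill $\cV$, so they commute with the
$\phi_j$. Hence $W$ is a Ricci flat K\"ahler curvature tensor on $(\cH,\phi_1)$.
By \eqref{eq:SPEC}, $\spn(\xi_1,H,\phi_1H)$ is a block for both structures, so
$W(\phi_1H,H)H\in\R\,\phi_1H$ for all $H$. Thus every unit vector is a critical
point of the holomorphic sectional curvature of $W$, which is therefore
constant. It follows that $W=0$.

(b) Let $m$ be the largest weight of $\cH$. If $m=1$, all weights are $\pm1$ and
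$\cH$ is quaternionic. We assume $m\geq2$ and distinguish three cases. Let
$\ft=\R k_1\oplus\ft'$ be a maximal torus of $\fh$ with $\ft'$ commuting with
$\fk$.

\emph{Case 1: $e$ is not a weight of $\cH$.} Then neither is $2+e$, and Lemma
\ref{le:CYC} applies to $\cH'=\cH$ and $\cC=(\cV\oplus\cH)^\C$. So the simple
eigenvalue of $A(\xi_1+H)$ near $2+e$ equals $\ell+br$. Comparing terms of second
order in $H$ gives
\[
 \sum_j\frac{|(\phi_+H)_j|^2}{2+e-j}=b\,|H|^2,
\]
where the index $j$ denotes the component of weight $j$. Let $H$ be the real part
of a vector of weight $n$ in the isotypic component of highest weight $m$. By
\eqref{eq:SL} the identity becomes
\[
 b=e+2+\frac{e\,\big(m(m+2)-e(e+2)\big)}{e^2-n^2}.
\]
Taking $n=m$ and $n=m-2$ yields $e=m$, a contradiction.

In the remaining cases $e$ is an integer with $1\leq e\leq m$. If $e>2$, then
$m\geq3$, so $\dim\cH\neq3$ and $\tau$ vanishes on $\Lambda^3\cH$.

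\emph{Case 2: $e\leq2$, and $\ft$ kills a unit vector $H\in\cH$.} Let $\cC$ be
the cyclic subspace of $\xi_+$ under $L:=A(H)$. It lies in the $\ft$--weight
space of $\xi_+$. On $\cC$ we have $A(v\xi_1+hH)=2v+evP+hL$, where $P$ is the
orthogonal projection to $\C\xi_+$. The operator $B_\cC$ has rank at most one,
because it factors through the root space $\C(k_2-ik_3)$ of $\fh$.

Next, $A-ev$ is invertible on $\cC$ for generic $(v,h)$. For $e\neq2$ this is
seen at $h=0$. For $e=2$ it holds because, $\xi_+$ being cyclic, $L$ and its
compression to $\xi_+^\perp$ have no common eigenvalue. So $\ker N_\cC$ is
one--dimensional and Lemma \ref{le:CYC} applies. For $h\neq0$ the eigenvalues on
$\cC$ are simple, and they differ by multiples of $r$. At $h=0$ there are only
two of them. Hence $\cC=\spn(\xi_+,\phi_+H)$. Now \eqref{eq:22} and
\eqref{eq:SL} give $e^2=2|\phi_+H|^2\geq16$, a contradiction.

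\emph{Case 3: $e>2$, or $\ft$ kills no non--zero vector of $\cH$.} Choose
$Z\in\cH^\C$ of $\ft$--weight $(m,\lambda)$ with $|\lambda|$ maximal, such that
$H:=Z+\bar Z$ has length one. Then $\phi_+H=\phi_+\bar Z$ has weight
$(2-m,-\lambda)$, and $|\phi_+H|^2=2m$. We claim that
$\cC=\spn(\xi_+,\phi_+H)$ is invariant under $\tau_H$.

The vector $\tau(Z,\phi_+\bar Z)$ has weight $(2,0)$. It has no component in
$\cH$: either $\tau$ vanishes on $\Lambda^3\cH$, or lowering such a component
would give a vector killed by $\ft$. The vector $\tau(\bar Z,\phi_+\bar Z)$ has
weight $(2-2m,-2\lambda)$, so it vanishes if $m\geq3$. If $m=2$, then $e\leq2$,
so $\lambda\neq0$, and it vanishes by the maximality of $|\lambda|$. This proves
the claim. Since $2-m\neq e$, Lemma \ref{le:CYC} gives $(e+m)^2=4m$. This is
impossible for $e\geq1$ and $m\geq2$.
\end{proof}

\section{Spaces with a Parallel Vector Field}\label{se:PV}
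From now on \emph{$M$ has a linear Jacobi relation and is not symmetric}. Let
$\fm^\fh$ be the space of vectors killed by $\fh$. They correspond to the vector
fields which are parallel for the canonical connection.

\begin{proposition}\label{p:PV}
If $\fm^\fh\neq0$, then $M$ is a Berger space.
\end{proposition}

\begin{proof}
Let $\xi\in\fm^\fh$ be a unit vector and $\cH:=\xi^\perp$. Then
$\bar R(\xi,\cdot)=0$, and $\ad\xi$ equals $-\tau_\xi$ on $\fm$. Hence
$[\tau_\xi,\tau_H]=\tau_{\tau(\xi,H)}$, and by Lemma \ref{le:FR}(b) the map
$\tau_\xi$ is invertible on $\cH$.

Let $\ft_\fh$ be a maximal torus of $\fh$. Then $\ft=\ft_\fh\oplus\R\xi$ is its
own centralizer in $\fg$ and acts semisimply with imaginary eigenvalues. We write
$i\,[t,Z_\beta]=\beta(t)Z_\beta$ for root vectors, and call
$\lambda_\beta:=\beta(\xi)$ the \emph{level} of $\beta$. Root spaces of level
zero lie in $\fh^\C$, all others in $\cH^\C$. For the latter we normalize
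$Q(Z_\beta,\bar Z_\beta)=1$. Then $[Z_\beta,\bar Z_\beta]=-i\beta^\sharp$, where
$\beta^\sharp\in\ft$ is dual to $\beta$. Put
\[
 q(\beta,\gamma):=Q(\beta,\gamma)-\lambda_\beta\lambda_\gamma
 =\gamma(\beta^\sharp_\fh).
\]
If $Q(\beta,\beta)\neq0$, the usual $\mathfrak{sl}_2$--arguments apply. The root
space of $\beta$ is a line, the only roots proportional to $\beta$ are
$\pm\beta$, and the reflection $s_\beta$ permutes the roots.

\emph{Step 1: for roots of non--zero levels,}
\begin{equation}\label{eq:QQ}
 q(\beta,\beta)\,q(\beta,\gamma)=0\qquad\text{whenever }
 |\lambda_\beta|\neq|\lambda_\gamma| .
\end{equation}
Let $X=\xi+\varepsilon H$ with $H\in\cH$. Then $B=\varepsilon^2B(H)$ and
$A=D+\varepsilon L$, where $D=A(\xi)$ and $L=A(H)$. The eigenprojections
$P_\lambda$ of $D$ satisfy $P_\lambda LP_\lambda=0$. By \cite[Chapter~II]{Ka}
there is an analytic family of unitary maps, equal to the identity at
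$\varepsilon=0$, which conjugates $A$ into an operator commuting with $D$, of the
form
\[
 \tilde A=D+\varepsilon^2E(H)+O(\varepsilon^3),\qquad
 E(H)=\sum_{\lambda\neq\lambda'}
 \frac{P_\lambda LP_{\lambda'}LP_\lambda}{\lambda-\lambda'} .
\]
Let $\tilde B$ be the corresponding conjugate of $B$. On the component
$P_\lambda\tilde BP_{\lambda'}$, all factors of \eqref{eq:LJR} with
$c\neq\lambda-\lambda'$ are invertible for small $\varepsilon$. So this component
is killed by $\ad\tilde A-(\lambda-\lambda')r$. The terms of order
$\varepsilon^4$ give
\begin{equation}\label{eq:EB}
 \big[\,E(H)-\tfrac12\langle H,H\rangle D,\ B(H)\,\big]=0 .
\end{equation}
This identity is polynomial, so it holds for complex $H$ as well. Take
$H=Z_\gamma+\bar Z_\gamma+sZ_\beta$. Then $\langle H,H\rangle=2$, and
$E(H)=[A(Z_\gamma),A(\bar Z_\gamma)]/\lambda_\gamma$ does not depend on $s$. The
vectors $[Z_\gamma,Z_\beta]$ and $[\bar Z_\gamma,Z_\beta]$ have non--zero levels
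and lie in $\fm^\C$. Therefore $E(H)-D$ multiplies $Z_\beta$ by
$q(\beta,\gamma)/\lambda_\gamma$, and $\bar Z_\beta$ by the negative of this
number. Since $B(Z_\beta)\bar Z_\beta=-q(\beta,\beta)Z_\beta$, the coefficient of
$s^2$ in \eqref{eq:EB} gives \eqref{eq:QQ}.

\emph{Step 2: $\tau$ vanishes on $\Lambda^3\cH$.} Otherwise there are root
vectors of positive levels with $[Z_\beta,Z_\gamma]\neq0$. Put
$\delta=\beta+\gamma$. Applying \eqref{eq:QQ} to $(\delta,\beta)$ and
$(\delta,\gamma)$ and adding gives $q(\delta,\delta)=0$.

Suppose that $q(\beta,\beta)=q(\gamma,\gamma)=0$. Then $q$ vanishes on the span
of $\beta$ and $\gamma$. So $s_\beta s_\gamma$ fixes
$\nu:=\beta/\lambda_\beta-\gamma/\lambda_\gamma$ and maps $\beta$ to
$\beta+2\lambda_\beta\nu$. There are only finitely many roots, so $\nu=0$. Then
$\delta$ is a proper multiple of $\beta$, which is impossible.

We may therefore assume $q(\beta,\beta)\neq0$. By \eqref{eq:QQ},
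$q(\delta,\beta)=0$, and hence also $q(\delta,\gamma)=0$. Thus
$q(\beta,\gamma)=-q(\beta,\beta)\neq0$. It follows that $\beta\neq\gamma$ and, by
\eqref{eq:QQ} again, that $\lambda_\beta=\lambda_\gamma$. In particular we have
shown that root vectors of different positive levels commute.

Scale the metric so that $\lambda_\beta=1$. Then $Q(\delta,\delta)=4$,
$Q(\beta,\delta)=2$ and $[Z_\delta,Z_\beta]=0$. So $Z_\beta$ generates a
two--dimensional module of the $\mathfrak{sl}_2$ belonging to $\delta$. We replace
$Z_\gamma$ by a multiple of $[Z_\delta,\bar Z_\beta]$. Let $\cH'$ be spanned by
the real and imaginary parts of $Z_\beta$ and $Z_\gamma$. Let $\cV$ be spanned by
$\xi_1:=\xi$ and an orthonormal basis $\xi_2,\xi_3$ of the real root space of
$\delta$, ordered so that $\tau(\xi_1,\xi_2)=2\xi_3$. Then $\cV\oplus\cH'$ is
closed under $\tau$.

For $V\in\cV$ and $X\in\cV\oplus\cH'$ the element $[V,X]_\fh$ is a multiple of
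$\delta^\sharp_\fh$, which acts trivially on $\cV\oplus\cH'$. Hence $B(X)\cV=0$.
By \eqref{eq:BV}, the relations \eqref{eq:Q} hold with $e=0$, and $\cH'$ is
quaternionic.

Now let $H=\sqrt2\,\mathrm{Re}\,Z_\beta$ and $X=v\xi_2+hH$, and let
$\cC=\spn(\xi_3,\xi_1,\phi_3H,\phi_1H)$. By \eqref{eq:SPEC} the eigenvalues on
$\cC$ are $\pm\frac32v\pm\sqrt{v^2/4+h^2}$. No two of them are equivalent, so
$B_\cC$ commutes with $\tau_X$. As $B_\cC$ kills $\xi_1$ and $\xi_3$, and
$\tau_X\xi_1=-2v\xi_3-h\phi_1H$, it kills $\phi_1H$. But
$\langle B\phi_1H,\phi_1H\rangle=h^2q(\beta,\beta)\neq0$. This contradiction
completes Step 2.

\emph{Step 3.} For a unit vector $H\in\cH$ the eigenvalues of $A(H)$ are now $0$
and $\pm|\tau_\xi H|$. By Lemma \ref{le:FR}(a) and continuity, $|\tau_\xi H|$ is
constant. After scaling, $J:=\tau_\xi|_\cH$ is a complex structure. By
\eqref{eq:BI},
\[
 R'(H,H'):=\bar R(H,H')-\langle JH,H'\rangle J
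\]
is a K\"ahler curvature tensor on $\cH$. For $X=v\xi+hH$ the eigenvalues of $A$
are $0,\pm r$ on $\spn(\xi,H,JH)$ and $\pm v$ on its complement. By
\eqref{eq:BL}, $R'(JH,H)H\in\R JH$ for all $H$. Hence $R'$ has constant
holomorphic sectional curvature. Thus $\tau$ and $\bar R$ are those of a Berger
space \cite[Proposition~4.6]{JW}, and they determine $M$.
\end{proof}

\section{Reduction to Normal Homogeneous Spaces}\label{se:NOR}
We show that an indefinite $Q$ produces a principal pair with $e>0$. The idea of
obtaining such fibrations from ideals of $\fg$ comes from the structure theory of
naturally reductive spaces, compare \cite{St}.

\begin{proposition}\label{p:NOR}
If $\fm^\fh=0$, then $Q$ is positive definite.
\end{proposition}

\begin{proof}
Suppose not. The center of $\fg$ is trivial, since its projection to $\fm$ is
injective with image in $\fm^\fh$. So a minimal abelian ideal is isotropic. Hence
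there is an ideal $\fj$ of one of two kinds:
\begin{enumerate}[(A)]
\item $\fj\neq0$ and $Q\leq0$ on $\fj$. Put $\fu:=\fj$ and $\fp:=0$.
\item $\fg$ is semisimple, $\fj$ is simple, and $Q$ is indefinite on $\fj$. Let
 $\pi$ be the projection to $\fj$. Let $\fu$ be a maximal compact subalgebra of
 $\fj$ containing $\pi\fh$, and put $\fp:=\fj\cap\fm$.
\end{enumerate}
In case (B), $\fp$ is the orthogonal complement of $\pi\fh$ in $\fj$, and $Q>0$
on $\fp$. The form $Q|_\fj$ is a multiple of the Killing form if $\fj^\C$ is
simple, and has neutral signature if $\fj=\fu^\C$. Either way it follows that
$\pi\fh=\fu$ and $Q<0$ on $\fu$.

In both cases let $\cV$ be the projection of $\fu$ to $\fm$. It is closed under
$\tau$, because $\fh+\fu$ is a subalgebra, and
\[
 \fm=\cV\oplus\fp\oplus(\fm\cap\fj^\perp).
\]
We have $\cV\neq0$. In case (A) this holds because $\fh$ contains no ideal of
$\fg$. In case (B), $\cV=0$ and Lemma \ref{le:FR}(b) would give $\fm=\fp$, and
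$M$ would be symmetric.

Let $\fu_1$ be an $\fh$--invariant complement of $\fu\cap\fh$ in $\fu$. For
$0\neq x\in\fu_1$ we have $Q(x_\fh,x_\fh)\leq-|x_\fm|^2<0$. So the two
projections identify $\fu_1$ with $\cV$ and with an ideal $\fk$ of $\fh$ on which
$Q<0$. Since $\fm^\fh=0$, this ideal is semisimple.

Let $x_\fh$ lie in a simple factor of $\fk$. Since $[\fj,\fj^\perp]=0$, we have
$\tau_{x_\fm}=\ad x_\fh$ on $\fm\cap\fj^\perp$. On $\cV$ the operator
$\tau_{x_\fm}$ is a multiple of $\ad x_\fh$, because $\tau|_\cV$ is an invariant
$3$--form on $\fk$. On $\fp$ it is a non--zero multiple of $\ad x_\fh$: by
Schur's lemma $\pi x_\fh$ and $\pi x_\fm$ are multiples of $x$, and neither is
orthogonal to $x$. Thus commuting elements of $\fk$ give commuting operators
$\tau_{x_\fm}$. By Lemma \ref{le:FR}(b), $\fk\cong\su(2)$.

In case (A) put $\cH:=\fm\cap\fj^\perp$. It is non--zero, since otherwise $M$ has
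constant curvature. If $\fk$ killed a non--zero $H\in\cH$, then $\tau_H$ would
commute with all $\tau_V$, $V\in\cV$, contrary to Lemma \ref{le:FR}(b). So
$(\cV,\cH)$ is a principal pair. From $\xi_j+k_j\in\fj$ we get $1-2/e\leq0$, that
is, $0<e\leq2$. By Proposition \ref{p:PP}, $M$ has constant curvature, a
contradiction.

In case (B), $\fh+\fj$ is a subalgebra and $\fp$ is a faithful irreducible
$\fu$--module. So $(\cV,\fp)$ is a principal pair, and $e>0$ because $Q<0$ on
$\fk$. If $\fj=\fu^\C$, then $\dim\fp=3$, which contradicts Proposition
\ref{p:PP}(b). Otherwise $[\fp,\fp]\subset\fu$, so $\tau$ vanishes on
$\Lambda^3\fp$. By Proposition \ref{p:PP} the planes in $\fp$ have positive
curvature. But for orthonormal $H,H'\in\fp$ and $y=[H,H']\in\fu$ this curvature
is $Q(y_\fh,y_\fh)+\frac14|y_\fm|^2\leq Q(y,y)\leq0$.
\end{proof}

\section{Normal Homogeneous Spaces}\label{se:RK}
Now let $Q>0$ and $\fm^\fh=0$. Then $\fg$ is compact and semisimple, and $\fh$ is
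its own normalizer. Let $H\subset G$ be the corresponding compact groups. We
write $\fg_X$ and $\fh_X$ for the centralizers of $X$.

We recall the construction of the Cartan space, see \cite{Kn}. Choose
$X_0\in\fm$ of principal isotropy type such that $\fl:=\fg_{X_0}$ has minimal
dimension, and let $\fa$ be the orthogonal complement of $\fh_{X_0}$ in $\fl$.
Apply the slice theorem first to $H$ and then to the centralizer of $\fh_{X_0}$.
This gives analytic maps $g(X)\in G$ and $\Psi(X)\in\fa$, defined for $X\in\fm$
near $X_0$, with
\[
 X=g(X)\Psi(X),\qquad \fh_X=g(X)\fh_{X_0},\qquad g(X_0)=1 .
\]
The differential of $\Psi$ at $X_0$ is the orthogonal projection to $\fl$, whose
image is $\fa$. By minimality every $\Psi(X)$ has centralizer $\fl$, so $\fa$ is
central in $\fl$. The \emph{rank} of $G/H$ is
$\dim\fa=\rk\fg-\rk\fh_{X_0}$. We need the following theorem
(\cite[Satz~6.6]{Kn}, \cite[Theorem~1.1]{L2}, applied to
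$T^*(G^\C/H^\C)$):
\begin{enumerate}
\item[(K)] All irreducible components of the non--empty fibers of
 $\fm^\C\to\fg^\C/\!/G^\C$ have codimension $\dim\fa$.
\end{enumerate}

Since $\Psi$ is a submersion, we may assume that roots which differ on $\fa$
differ at $X_0$. We may also assume that the blocks $W$ of $\fm^\C$ are defined
near $X_0$. Let $P_W$ be the projection to $W$.

\begin{lemma}\label{le:ROOT}
For each block $W$ there is an $\fl$--equivariant projection $\pi_W$ of $\fg^\C$,
independent of $X$, such that
\begin{equation}\label{eq:APW}
 A\,P_W\,U=i\,\big[X,\;g(X)\,\pi_W\,g(X)^{-1}U\big]_\fm\qquad(U\in\fm^\C).
\end{equation}
There is a real linear form $\alpha_W$ on $\fa$ such that every eigenvalue of $A$
on $W$ has the form
\begin{equation}\label{eq:MU}
 \mu=\alpha_W(\Psi)+b_\mu\,r,\qquad b_\mu\in\R .
\end{equation}
\end{lemma}

\begin{proof}
Put $\fg_W:=W\oplus[X,W]_\fh$. Since $A$ and $B$ preserve the blocks, the spaces
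$\fg_W$ are mutually orthogonal for the Hermitian product and invariant under
$\ad X$. They are also invariant under $\fh_X$, and together they span the
complement of $\fh_X^\C$. The elements of $g(X)\fa$ act as polynomials in
$\ad X$, so $\fg_W$ is a $\fg_X$--module. Hence $g(X)^{-1}[X,\fg_W]$ is an
$\fl$--submodule of $(\fl^\perp)^\C$. As $\fl$ contains a Cartan subalgebra, it is
a sum of root spaces, and by continuity it does not depend on $X$. The projection
$\pi_W$ to it satisfies \eqref{eq:APW}.

The $\fh$--diagonal block of $\ad X$ is zero, so
$\tr A|_W=\tr\,(i\ad X)|_{\fg_W}$. This is a sum of roots evaluated at $\Psi(X)$.
The eigenvalues on $W$ differ by multiples of $r$, and \eqref{eq:MU} follows.
\end{proof}

If $\dim\fa=1$, all eigenvalues are multiples of $r$, and $\tau$ is a generalized
vector cross product. Let $\dim\fa\geq2$. Then $r=|\Psi|$ is not a linear
function of $\Psi$, so the decomposition \eqref{eq:MU} is unique.

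Consider the Galois extension of $\C(\fm^\C)$ generated by $r$ and the
eigenvalues of $\ad X$. Let $\tilde\fm$ be the normalization of $\fm^\C$ in this
field. The roots span $\fa^*$, so $\Psi$ extends to a morphism
$\tilde\fm\to\fa^\C$. It satisfies $r^2=Q(\Psi,\Psi)$, and $\Psi(X)$ is conjugate
to the semisimple part of $X$. The Galois group permutes the eigenvalues of $A$,
maps $r$ to $\pm r$, and preserves the real span of the roots. Consequently
\[
 A':=\sum_\mu b_\mu\,r\,P_\mu
\]
is a rational function on $\fm^\C$, homogeneous of degree one. It is non--zero,
because there is a non--zero frequency.

\subsection{Rank at least three}
\begin{proposition}\label{p:RK3}
If $\dim\fa\geq3$, then $\tau$ is a generalized vector cross product.
\end{proposition}

\begin{proof}
Let $\fm^\circ\subset\fm^\C$ be the open set on which $\beta(\Psi)\neq0$ for all
roots $\beta$ with $\beta|_\fa\neq0$.

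\emph{Step 1: each $AP_W$ continues holomorphically along all paths in
$\fm^\circ$.} For $X\in\fm^\circ$ the generalized kernel of $\ad X$ has dimension
$\dim\fl$. By semicontinuity its kernel has at least this dimension. So $X$ is
semisimple and conjugate to $\Psi(X)$. Let $\mathfrak z^\circ$ be the set of
elements of $\fg^\C$ with centralizer $\fl^\C$, and let $L^\C$ be the connected
group of $\fl^\C$. The map
$G^\C/L^\C\times\mathfrak z^\circ\to G^\C\mathfrak z^\circ$ is an unramified
finite covering, and its image contains $\fm^\circ$. So the pair
$(g(X)L^\C,\Psi(X))$ continues along all paths in $\fm^\circ$. The claim follows
from \eqref{eq:APW}.

\emph{Step 2: $A'$ has no pole along a component $D$ of
$\fm^\C\setminus\fm^\circ$.} Let $\tilde D\subset\tilde\fm$ be a prime divisor
above $D$. By (K), $\Psi(\tilde D)$ has codimension at most one in $\fa^\C$. So it
is dense in the complexification of a real hyperplane $\beta=0$. This hyperplane
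has dimension at least two, so $Q$ is not the square of a linear form on it. By
\eqref{eq:MU}, two eigenvalues with different $b_\mu$ therefore do not coincide
identically on $\tilde D$. Hence, for each $b$, the projection
$\sum_{b_\mu=b}P_\mu$ is regular at the generic point of $\tilde D$, and so is
$A'$.

\emph{Step 3: if $b_\mu\neq0$, then $\mu=b_\mu r$.} By Steps 1 and 2, the
rational function
\[
 S:=AA'=A^2-\sum_W\alpha_W(\Psi)\,AP_W
\]
has no polar divisor. So it is a quadratic polynomial in $X$. It is real and
symmetric, commutes with $A$, and satisfies $S(X)X=0$. Polarizing the last
identity gives $\langle S(X)w,w\rangle=\langle S(w)X,X\rangle$, hence
$\langle(\partial_wS)w,w\rangle=0$, and finally
\begin{equation}\label{eq:CYCL}
 \langle(\partial_wS)x,y\rangle+\langle(\partial_xS)y,w\rangle
 +\langle(\partial_yS)w,x\rangle=0 .
\end{equation}
Let $x,y$ be eigenvectors of $A$ with eigenvalues $\mu_x,\mu_y$, and let
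$s_x,s_y$ be their eigenvalues for $S$. Differentiating $[S,A]=0$ gives
\begin{equation}\label{eq:DS}
 (\mu_x+\mu_y)\,\langle(\partial_zS)x,y\rangle
 =(s_x-s_y)\,\langle A(z)x,y\rangle .
\end{equation}

Let $\mu$ be an eigenvalue with $b:=b_\mu\neq0$ and let $u$ be any unit
eigenvector for it. Its eigenvalue for $S$ is $s=br\mu$, and $\bar u$ has
eigenvalues $-\mu$ and $s$. We have $\partial_w\mu=\langle A(w)u,\bar u\rangle$
and $\partial_ws=\langle(\partial_wS)u,\bar u\rangle$. Suppose that $\mu/r$ is not
constant. Then on some open set there is an eigenvector $w\perp X$, with
eigenvalues $\mu'$ and $s'=b'r\mu'$, such that $\partial_w\mu\neq0$. Here
$\mu'\neq\pm\mu$. Otherwise we could choose $u$ or $\bar u$ proportional to $w$,
and $\partial_w\mu$ would vanish because $\tau$ is alternating.

Apply \eqref{eq:CYCL} to $(x,y)=(u,\bar u)$ and evaluate the last two terms by
\eqref{eq:DS}. The result is
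\[
 br\,\partial_w\mu=\partial_ws
 =\frac{2\mu\,(s-s')}{\mu^2-\mu'^2}\,\partial_w\mu,
 \qquad\text{that is,}\qquad b\,\mu^2+b\,\mu'^2=2b'\mu\mu' .
\]
So $\mu'=k\mu$ for a constant $k$. The uniqueness of \eqref{eq:MU} gives $b'=kb$,
and then $k^2=1$. This contradicts $\mu'\neq\pm\mu$.

\emph{Step 4.} By Step 3, $A'=AP_W$ for the block with $\alpha_W=0$. By Steps 1
and 2 it has no polar divisor, so it is linear in $X$. Since $A'(X)X=0$, we have
$A'(X)=-i\tau'_X$ for a real $3$--form $\tau'\neq0$. The eigenvalues of $A'$ are
multiples of $r$, so $\tau'$ is a generalized vector cross product. The skew map
$\tau_X-\tau'_X$ kills $X$ and the image of $\tau'_X$. By (V1) these span a
subspace of codimension at most one. Hence $\tau=\tau'$.
\end{proof}

\subsection{Rank two}
By Lemma \ref{le:FR}(b) the pair $(\fg,\fh)$ is not a direct sum, and it is not a
symmetric pair.

\begin{lemma}\label{le:LIST}
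If $\dim\fa=2$, then $G/H$ is locally one of the following spaces, where
$n\geq1$:
\begin{enumerate}[(i)]
\item $\SU(3)/\T^2$, $V_1$, $\Sp(n+1)/\Sp(n)\U(1)$;
\item $\Sp(n+1)\Sp(1)/\Sp(n)\Sp(1)$, $\Spin(9)/\Spin(7)$;
\item $\Sp(2)/\T^2$, $\G_2/\T^2$, $\G_2/\SO(3)$ with $\SO(3)\subset\SU(3)$;
\item one of the two spaces $\G_2/\U(2)$;
\item $\G_2/\SO(3)$ with the principal $\SO(3)$;
\item $\Sp(3)/\Sp(1)^3$, $\mathbf F_4/\Spin(8)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem~1.3]{L1}, $\fh$ has an ideal $\fh^{\rm ess}$ such that
$(\fg,\fh^{\rm ess})$ has the same rank as $(\fg,\fh)$. This pair is a direct sum
of pairs $(\fg_j,0)$, of rank $\rk\fg_j$, and of indecomposable pairs whose
Cartan spaces are tabulated in that theorem. The tabulated pairs of rank one are
symmetric, or $(\so_7,\fg_2)$ or $(\fg_2,\su_3)$. Those of rank two are symmetric
or one of
\begin{gather*}
 (\su_{k},\su_{k-1}),\quad(\so_k,\so_{k-2}),\quad(\fsp_{k},\fsp_{k-1}),\quad
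 (\fsp_{k}\oplus\fsp_1,\fsp_{k-1}\oplus\fsp_1),\\
 (\fsp_3,\fsp_1^3),\quad(\so_9,\mathfrak{spin}_7),\quad(\mathfrak f_4,\so_8).
\end{gather*}
A tabulated summand of rank one is its own normalizer, so it would split off from
$(\fg,\fh)$. Thus either $\fh^{\rm ess}=0$ and $\rk\fg=2$, or $\fh$ lies between
one of the displayed subalgebras and its normalizer. It remains to list the
self--normalizing non--symmetric subalgebras $\fh$ in these cases. For $\rk\fg=2$
they are found among the maximal tori, the subalgebras $\fu(2)$ and $\su(3)$, and
the three--dimensional simple subalgebras with trivial centralizer. Since
$\G_2/\SU(3)$ has rank one, the list follows.
\end{proof}

\begin{proposition}\label{p:RK2}
If $\dim\fa=2$, then $M$ is homothetic to a space in (i) or to
$(\Sph^{4n+3},g_{1/5})$.
\end{proposition}

\begin{proof}
(ii) The normal metrics of the first space are multiples of the $g_t$ with
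$t<1/2$. Proposition \ref{p:PP}(a) and \eqref{eq:ET} give $t=1/5$. The second
space contains a totally geodesic $(\Sph^7,g_{1/4})$, which has no linear Jacobi
relation for the same reason.

(iii) Here $\fh\subset\fk\subset\fg$, where $\fk$ is $\so(4)$ or $\su(3)$ and
$(\fk,\fh)$ is a symmetric pair of rank two. Choose independent commuting
$X,Y\in\fk\cap\fm$. Then $\tau_X$ vanishes on $\fk\cap\fm$ and equals $-\ad X$ on
$\fk^\perp$, and likewise for $Y$. This contradicts Lemma \ref{le:FR}(b).

For $\G_2$ let $\alpha_1$ and $\alpha_2$ be the short and the long simple root,
and let $\theta=3\alpha_1+2\alpha_2$.

(iv) We may take the positive root of $\fh$ to be $\alpha_1+\alpha_2$ or
$3\alpha_1+\alpha_2$. Then $\fm^\C$ contains the cyclic element
$X=Z_{\alpha_1}+Z_{\alpha_2}+Z_{-\theta}$, which is not nilpotent. All
$\T^2$--invariant quadratic forms vanish at $X$, in particular $r^2$ and
$\tr A^2$. By \eqref{eq:MU}, wherever $r=0$ we have $\tr A^2=q(\Psi)$, with the
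real quadratic form $q=\sum_W\dim W\cdot\alpha_W^2$ on the plane $\fa$. So $q$
vanishes on a non--zero null vector of $Q$, and is therefore a multiple of $Q$.
It follows that $\tr A^2$ vanishes on the whole null cone, and is a multiple of
$r^2$.

On the other hand $\tr A^2=-\tr(\ad X)^2-2\langle\mathrm{Cas}\,X,X\rangle$, where
$\mathrm{Cas}$ is the Casimir operator of $\fh$. So $\mathrm{Cas}$ is scalar on
$\fm$. But if $|\theta|^2=2$, its eigenvalues are $2,3$ in the first case and
$\frac23,\frac53,3$ in the second.

(v) The line of $\fm$ in the Cartan subalgebra is spanned by a vector $Y$ with
$\alpha_1(Y)=5$ and $\alpha_2(Y)=-9$. The positive roots take the values
$5,-9,-4,1,6,-3$ at $Y$, with sum of squares $168$. Since $Y\perp\fh$, the raising
operator of $\fh$ is $\sqrt{9/14}\,Z_{\alpha_1}+\sqrt{5/14}\,Z_{\alpha_2}$ for
suitable unit root vectors. The non--zero eigenvalues of $A(Y)$ are the integers
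$\pm4,\pm1,\pm6,\pm3$.

Let $X$ lie in the real root space of $\theta$, with $|X|=|Y|$. The non--zero
eigenvalues of $i\ad X$ are $\pm2y$ once and $\pm y$ four times, so $y^2=21$. The
plane spanned by $Z_{\theta-\alpha_2}$ and $(Z_{-\alpha_2})_\fm$ is invariant
under $A(X)$ and $B(X)$. In a unitary basis of this plane,
\[
 A=\sqrt{27/2}\,\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
 B=\begin{pmatrix}15/2&0\\0&0\end{pmatrix}.
\]
So $\sqrt{54}/|Y|$ is a frequency. This contradicts Lemma \ref{le:FR}(a) at
$Y/|Y|$.

(vi) The first space is totally geodesic in the second, so it suffices to exclude
it. Write $\fsp(3)=\fu(3)\oplus\mathrm{Sym}^2\C^3$, where $\fh$ consists of the
diagonal matrices of both summands. Take $X=iY\in\fu(3)$ with $Y$ as below. On
the off--diagonal part of $\mathrm{Sym}^2\C^3$, the operator $\tau_X$ is $-iY$ and
\[
 Y=\begin{pmatrix}0&z&y\\z&0&x\\y&x&0\end{pmatrix},\qquad
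 B=2\begin{pmatrix}2x^2&xy&xz\\xy&2y^2&yz\\xz&yz&2z^2\end{pmatrix}.
\]
We have $[Y,B]=6\,[Y,\mathrm{diag}(x^2,y^2,z^2)]\not\equiv0$. By \eqref{eq:BL},
two distinct eigenvalues of $Y$ differ by a constant $c>0$ on an open subset of
the sphere $x^2+y^2+z^2=1$. Then $\det(\ad Y-c)$ vanishes on the whole sphere.
But the positive differences are $1,2$ at $(1,0,0)$ and $\sqrt3$ at
$(1,1,1)/\sqrt3$.
\end{proof}

\section{Proof of Theorem \ref{th:MAIN}}
The minimal relations of the spaces (1), (3) and (5) are given by
\cite[Theorem~2.8]{JW}. Those of (2) and (4) were established in Section
\ref{se:FR}. They have the stated orders.

Conversely, let $M$ be non--symmetric with a linear Jacobi relation. If
$\fm^\fh\neq0$, we are in case (1) by Proposition \ref{p:PV}. Otherwise $M$ is
normal homogeneous by Proposition \ref{p:NOR}. If its rank is two, Proposition
\ref{p:RK2} puts it on the list. In every other rank, $\tau$ is a generalized
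vector cross product by Lemma \ref{le:ROOT} and Proposition \ref{p:RK3}.
Dimension three does not occur, since there $\fm^\fh=0$ forces $\fh=\so(3)$ and
constant curvature. By (V1) and (V2), $M$ is again on the list.\qed

\medskip\noindent
The hypothesis of natural reductivity cannot be dropped from Theorem
\ref{th:MAIN}, as the octonionic sphere of Theorem \ref{th:EX} shows. We do not
know whether this sphere is the only further example, even among geodesic orbit
spaces.

\end{document}
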